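\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Out}{Out}
\newcommand{\Bad}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Counting at separated scales]{A short proof that Morse elements are generic in acylindrically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of I. Choi's theorem that WPD loxodromics, and hence Morse elements, are generic in every Cayley graph of a finitely generated acylindrically hyperbolic group. We insert one loxodromic into each exceptional element, and show that insertions made at different scales produce almost disjoint subsets of one ball.

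\noindent{\bf MSC classes:} 20F65, 20F67, 20F69
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An infinite-order element $g$ of a finitely generated group is \emph{Morse} if its powers form a quasi-geodesic $\gamma$ in the Cayley graph, and every quasi-geodesic with endpoints on $\gamma$ stays within a distance of $\gamma$ that depends only on its quasi-geodesic constants. Such elements mark the negatively curved directions of the group. One way to measure how common they are is to count them in the ball $B_S(n)$ of radius $n$ for a finite generating set $S$.

W. Yang proved that they are generic in non-elementary groups whose Cayley graph has a strongly contracting element \cite{Yan20}. I. Choi proved the same for all Cayley graphs of mapping class groups \cite{Cho24}, and then obtained the following general result.

\begin{theorem}[Choi \cite{Cho25}]\label{thm:main}
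For every acylindrically hyperbolic group $G$ with a finite generating set $S$, the proportion of Morse elements in $B_S(n)$ tends to $1$ as $n\to\infty$.
\end{theorem}

The purpose of this note is to prove Theorem \ref{thm:main} by a much shorter argument. We prove its more precise form \cite[Theorem 1.1]{Cho25}, and a modest rate of convergence comes with the proof. Below, $\tau_X$ denotes the stable translation length on $X$.

\begin{thm}\label{thm:WPD}
Let $G$ be a group that has a finite generating set $S$ and is not virtually cyclic. Let $G$ act by isometries on a geodesic Gromov hyperbolic space $X$, with at least one WPD loxodromic element. Then for each $M>0$ there is $A>0$ such that, for all $n\ge2$,
\[
\frac{\#\{g\in B_S(n): g \textrm{ is a WPD loxodromic and } \tau_X(g)>M\}}{\#B_S(n)}\ \ge\ 1-\frac{A}{\log n}.
\]
\end{thm}

Virtually cyclic groups have to be excluded, as the infinite dihedral group shows. The same assumption is made in \cite[Section 4]{Cho25}.

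Theorem \ref{thm:main} follows from Theorem \ref{thm:WPD} by two known results, exactly as in \cite{Cho25}. First, a group is acylindrically hyperbolic if and only if it is not virtually cyclic and acts on a hyperbolic space with a WPD loxodromic \cite[Theorem 1.2]{Osi16}. Second, every WPD loxodromic in a finitely generated group is Morse (\cite[Theorem 6.8]{DGO17} and \cite[Theorem 1]{Sis16}).

As Choi observed, Theorem \ref{thm:WPD} applies to the free factor complex \cite{BF14} and to the curve complex \cite{MM99}, \cite{BF02}. It shows that fully irreducibles are generic in $\Out(F_N)$ for $N\ge3$, and that pseudo-Anosovs are generic in finitely generated non-elementary subgroups of mapping class groups.

\subsection{Comparison with other proofs}

We know of two earlier proofs. Choi \cite{Cho25} first shows that for most $g\in B_S(n)$, the segment from a basepoint $o$ to $go$ follows linearly many translates of a WPD axis. He then shows that these translates rarely cancel in the powers of $g$. Both steps rest on a contraction property of paths in the Cayley graph \cite[Proposition 3.3]{Cho25}.

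L. Ding and W. Yang \cite{DY26} prove considerably more, including an exponential rate of convergence and linear growth of translation lengths. They use projection complexes, an anchored length estimate for word geodesics, simultaneous insertions at linearly many positions, and a guard decomposition. We do not recover these stronger conclusions, and the only claim we make for Theorem \ref{thm:WPD} is the simplicity of its proof.

The proof below never needs to know where a word geodesic goes, either in $X$ or relative to the axes in $G$. It uses no projections and no long aligned sequences. Its only outside input is the standard Fact \ref{fact:standard}, which provides independent loxodromics and non-amenability.

\subsection{Counting at separated scales}

Call an element \emph{bad} if it is not a WPD loxodromic with $\tau_X>M$. Take a geodesic word for a bad element of $B_S(n)$, and insert one of three fixed loxodromics at a position between $r$ and $2r$. Let $\I_r$ be the set of all elements obtained in this way. We make three observations.
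\begin{enumerate}
\item There are $r$ positions for the insertion, and only $O(r)$ ways to undo it. So, up to a small error, $\#\I_r$ is at least a fixed multiple of the number of bad elements in $B_S(n)$.
\item An insertion at a scale much smaller than $r$ is undone by multiplying on the left by an element $a$ that is much shorter than $r$.
\item For a given short $a$, the elements $w\in\I_r$ for which $aw$ is bad number at most $\#B_S(n)$ times a factor exponentially small in $r$.
\end{enumerate}
By (2) and (3), the sets $\I_Q,\I_{Q^2},\I_{Q^3},\ldots$ are almost disjoint when $Q$ is large. The number of these sets is of order $\log n$, and all of them lie in a ball of radius $n+O(1)$. The theorem then follows from (1).

To our knowledge, this comparison between scales is the new ingredient. The other ingredients have clear precedents. Modifying words by a fixed loxodromic is the method of \cite{Wie17}, \cite{CW18}, \cite{Cho24}, \cite{Cho25} and \cite{DY26}, and choosing among three loxodromics is Yang's extension lemma \cite{Yan19}. Lemma \ref{lem:count} is a counting form of A. Sisto's geometric separation lemma \cite[Lemma 3.3]{Sis16}; compare \cite[Lemma 8.1]{MS20} and \cite[Lemma 3.2, Claim 4.4]{Cho25}. Lemma \ref{lem:criterion} is a local-to-global argument of a familiar kind; compare \cite[Lemma 4.5]{Cho25}. The principle behind (3), that cancellation is rare because it makes part of a word redundant, also appears in \cite[Lemma 4.6]{Cho25} and \cite{DY26}.

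\subsection{Plans}

Section \ref{sec:prelim} fixes notation and recalls standard facts. Section \ref{sec:WPD} contains the two geometric lemmas, and Section \ref{sec:proof} contains the count.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$, $S$ and $(X,d)$ are as in Theorem \ref{thm:WPD}, and $o\in X$ is a basepoint. We write $\|g\|$ for the word length of $g$ in $S\cup S^{-1}$, and put $\beta(n):=\#B_S(n)$. Rescaling $d$ affects only the hyperbolicity constant and the value of $M$. We may therefore assume that
\[
d(o,go)\le\|g\| \qquad (g\in G).
\]

The Gromov product $(x,y)_z:=\frac12[d(x,z)+d(y,z)-d(x,y)]$ satisfies
\begin{equation}\label{eq:basic}
(x,y)_z+(x,z)_y=d(y,z),\qquad d(x,z)-d(x,y)\le(x,y)_z\le d(x,z).
\end{equation}
We use hyperbolicity in its four-point form \cite{Gro87}: there is $\delta>0$ such that
\begin{equation}\label{eq:hyp}
(x,z)_w\ge\min\{(x,y)_w,(y,z)_w\}-\delta \qquad (x,y,z,w\in X).
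\end{equation}
In particular,
\begin{equation}\label{eq:split}
(x,z)_o\le t \ \textrm{ and }\ (y,z)_o>t+\delta \quad\Longrightarrow\quad (x,y)_o\le t+\delta.
\end{equation}

A point that lies roughly between $x$ and $y$ is roughly determined by its distance from $x$:

\begin{fact}\label{fact:between}
If $(x,y)_p\le s$, $(x,y)_{p'}\le s$ and $|d(x,p)-d(x,p')|\le1$, then $d(p,p')\le2s+2\delta+1$.
\end{fact}

\begin{proof}
By \eqref{eq:basic}, $(p,y)_x\ge d(x,p)-s$, and likewise for $p'$. Hence \eqref{eq:hyp} gives $(p,p')_x\ge\min\{d(x,p),d(x,p')\}-s-\delta$. Substitute this into $d(p,p')=d(x,p)+d(x,p')-2(p,p')_x$.
\end{proof}

\begin{dfn}[\cite{BF02}]
An element $g\in G$ is \emph{loxodromic} if $\tau_X(g):=\lim_m d(o,g^mo)/m>0$. Put
\[
\Stab_\kappa(x,y):=\{b\in G: d(x,bx)\le\kappa \textrm{ and } d(y,by)\le\kappa\}.
\]
A loxodromic $g$ is \emph{WPD} if for each $\kappa>0$ there is $N\ge1$ such that $\Stab_\kappa(o,g^No)$ is finite.
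\end{dfn}

Neither $\tau_X(g)$ nor the WPD property depends on $o$, and both are invariant under conjugation and inversion.

\begin{fact}\label{fact:standard}
Let $\varphi\in G$ be a WPD loxodromic.
\begin{enumerate}
\item There are conjugates $\varphi_1,\varphi_2,\varphi_3$ of $\varphi$ and $K>0$ such that the set $\Phi:=\{\varphi_1^{\pm1},\varphi_2^{\pm1},\varphi_3^{\pm1}\}$ has six elements, and $(\psi^io,\chi^jo)_o\le K$ for all distinct $\psi,\chi\in\Phi$ and all $i,j\ge0$.
\item There is $0<\theta<1$ such that $\beta(n-r)\le\theta^r\beta(n)$ for all integers $0\le r\le n$.
\end{enumerate}
\end{fact}

\begin{proof}
The element $\varphi$ lies in a virtually cyclic subgroup $E(\varphi)$ such that $\varphi$ and $b\varphi b^{-1}$ have no common fixed point in $\partial X$ whenever $b\notin E(\varphi)$. See \cite[Proposition 6]{BF02} and \cite[Lemma 6.5, Corollary 6.6, Lemma 6.7]{DGO17}. As $G$ is not virtually cyclic, $E(\varphi)$ has infinite index. Conjugate $\varphi$ by representatives of three distinct left cosets of $E(\varphi)$. The six sequences $(\psi^io)_{i\ge0}$ then converge to six distinct boundary points, which gives (1).

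By ping-pong, large powers of $\varphi_1$ and $\varphi_2$ generate a free group of rank $2$, so $G$ is not amenable. By F{\o}lner's criterion \cite{Fol55}, there is $\epsilon>0$ such that $\#(Y\cdot B_S(1))\ge(1+\epsilon)\#Y$ for all finite $Y\subseteq G$. Taking $Y$ to be a ball gives (2), with $\theta=1/(1+\epsilon)$.
\end{proof}

We fix $\Phi$, $K$ and $\theta$ for the rest of the paper.

\section{WPD property and counting}\label{sec:WPD}

The first lemma says that a segment of length $R$ crosses only $O(R)$ translates of the segment from $o$ to $\psi^Lo$. It is important that the constants do not depend on $L$.

\begin{lem}\label{lem:count}
For each $t\ge0$ there are $t',C>0$ with the following property. For all $\psi\in\Phi$, $L\ge1$, $x,y\in X$ and $R\ge1$, at most $CR$ elements $b\in G$ satisfy
\begin{equation}\label{eq:cross}
(bx,\psi^Lo)_o\le t,\qquad (by,\psi^Lo)_o>t',\qquad \min\{d(o,bx),\,d(x,y)\}\le R.
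\end{equation}
\end{lem}

\begin{proof}
Since $\Phi$ is finite, it suffices to treat one $\psi$. Put $s:=t+K+2\delta$ and $\kappa:=2s+2\delta+1$. Choose $N$ such that $\Stab_\kappa(o,q)$ is finite, where $q:=\psi^No$, and set $t':=t+\delta+N\,d(o,\psi o)$.

Let $b$ satisfy \eqref{eq:cross}, and write $z:=\psi^Lo$. By \eqref{eq:split} we have $(bx,by)_o\le t+\delta$. Since $d(o,z)\ge(by,z)_o>t'$, we also have $L>N$. Fact \ref{fact:standard}(1) then gives $(o,z)_q=(\psi^{-N}o,\psi^{L-N}o)_o\le K$, that is, $(q,z)_o\ge d(o,q)-K$. As $(by,z)_o>d(o,q)$, \eqref{eq:hyp} yields $(by,q)_o\ge d(o,q)-K-\delta$, that is, $(o,by)_q\le K+\delta$. The triangle inequality $d(bx,q)\le d(bx,o)+d(o,q)$ now gives
\[
(bx,by)_q\le(bx,by)_o+(o,by)_q\le s.
\]
Thus $(x,y)_p\le s$ holds both for $p=b^{-1}o$ and for $p=b^{-1}q$.

Label $b$ by the pair of integers $\big(\lfloor d(x,b^{-1}o)\rfloor,\lfloor d(x,b^{-1}q)\rfloor\big)$. If $b_1$ and $b_2$ have the same label, then $b_1b_2^{-1}\in\Stab_\kappa(o,q)$ by Fact \ref{fact:between}. So each label is used at most $\#\Stab_\kappa(o,q)$ times.

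By \eqref{eq:basic}, $d(x,b^{-1}o)=d(o,bx)\le d(x,y)+s$. Whichever term realizes the minimum in \eqref{eq:cross}, the first entry of the label is therefore at most $R+s$. The second entry differs from the first by at most $d(o,q)+1$. Hence there are at most $(R+s+1)(2d(o,q)+3)$ labels, and the lemma follows.
\end{proof}

The second lemma says that $g$ is not bad if $go$ starts in the direction of $\psi^Lo$ and $g^{-1}o$ does not.

\begin{lem}\label{lem:criterion}
For all $t,M\ge0$, the following holds for every sufficiently large $L$. Let $f=\psi^L$ with $\psi\in\Phi$, and let $g\in G$ satisfy
\begin{equation}\label{eq:criterion}
(g^{-1}o,fo)_o\le t \qquad\textrm{and}\qquad (o,go)_{fo}\le t.
\end{equation}
Then $g$ is a WPD loxodromic and $\tau_X(g)>M$.
\end{lem}

\begin{proof}
Put $s:=t+2\delta$, and let $s'$ be the constant $t'$ that Lemma \ref{lem:count} assigns to $s$. We take $L$ so large that $\ell:=d(o,fo)>3s+s'+M$ for every $\psi\in\Phi$. Write $D_m:=d(o,g^mo)$. By \eqref{eq:basic} and \eqref{eq:criterion},
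\[
D_1\ge(go,fo)_o\ge\ell-t>2s+M.
\]
Hence $(g^{-1}o,go)_o\le t+\delta$ by \eqref{eq:split}.

We claim that $(g^{-m}o,go)_o\le s$ for all $m\ge1$. We have just seen the case $m=1$. If the claim holds for $m$, then \eqref{eq:basic} gives
\[
(g^{-m-1}o,g^{-1}o)_o=D_1-(g^{-m}o,go)_o\ge D_1-s>t+2\delta.
\]
Together with $(go,g^{-1}o)_o\le t+\delta$ and \eqref{eq:split}, this proves the claim for $m+1$.

The claim says that $D_{m+1}\ge D_m+D_1-2s$. Therefore $\tau_X(g)\ge D_1-2s>M$, and for $m\ge2$,
\begin{equation}\label{eq:powers}
(g^mo,go)_o=(g^{-m}o,g^{-1}o)_o=\tfrac12(D_m+D_1-D_{m-1})\ge D_1-s.
\end{equation}

It remains to check the WPD property. Given $\kappa>0$, choose $m\ge2$ with $D_m\ge D_1+\kappa$, and put $x:=g^{-m}o$ and $y:=g^mo$. Let $b\in\Stab_\kappa(x,y)$. By \eqref{eq:basic}, both $(bx,x)_o$ and $(by,y)_o$ are at least $D_1$. By \eqref{eq:hyp} and \eqref{eq:powers}, both $(bx,g^{-1}o)_o$ and $(by,go)_o$ are then at least $D_1-s-\delta$, which exceeds $t+\delta$. Recall that $(g^{-1}o,fo)_o\le t$ and that $D_1\ge(go,fo)_o\ge\ell-t$. Applying \eqref{eq:split} and \eqref{eq:hyp}, respectively, we get
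\begin{equation}\label{eq:axis}
(bx,fo)_o\le s,\qquad (by,fo)_o\ge\ell-t-s-2\delta=\ell-2s>s'.
\end{equation}
By Lemma \ref{lem:count} with $R=d(x,y)+1$, there are only finitely many such $b$. So $\Stab_\kappa(x,y)$ is finite, and so is its conjugate $\Stab_\kappa(o,g^{2m}o)$.
\end{proof}

\section{Proof of Theorem \ref{thm:WPD}}\label{sec:proof}

Fix $M>0$, and let $\Bad\subseteq G$ be the set of elements that are not WPD loxodromics with $\tau_X>M$. This set is invariant under conjugation.

Put $K_1:=K+\delta$, and let $K_2$ and $C$ be the constants $t'$ and $C$ that Lemma \ref{lem:count} assigns to $t=K_1$. Fix $L$ so large that Lemma \ref{lem:criterion} holds for $t=K_2$ and our $M$, and that $d(o,\psi^Lo)>K_1+K_2$ for all $\psi\in\Phi$. Let
\[
F:=\{\varphi_1^L,\varphi_2^L,\varphi_3^L\},\qquad c:=\max_{f\in F}\|f\|.
\]
We will use Lemma \ref{lem:count} only with $x=o$, in the following form.
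\begin{itemize}
\item[$(\ast)$] For $h\in F\cup F^{-1}$, $y\in X$ and $R\ge1$, at most $CR$ elements $b\in G$ satisfy
\[
(bo,ho)_o\le K_1,\qquad (by,ho)_o>K_2,\qquad \min\{\|b\|,\,d(o,y)\}\le R.
\]
\end{itemize}

Call a triple $(u,f,v)\in G\times F\times G$ \emph{aligned} if
\begin{equation}\label{eq:aligned}
(u^{-1}o,fo)_o\le K_1\qquad\textrm{and}\qquad (vo,f^{-1}o)_o\le K_1.
\end{equation}
For given $u$ and $v$, each of these two inequalities fails for at most one $f\in F$, by \eqref{eq:hyp} and Fact \ref{fact:standard}(1). Hence some $f\in F$ makes $(u,f,v)$ aligned.

Fix $n$. For each integer $r$ with $1\le r\le n/3$, define
\[
\begin{aligned}
\T_r&:=\big\{\textrm{aligned }(u,f,v):\ uv\in\Bad,\ \ r<\|u\|\le2r,\ \ \|u\|+\|v\|\le n\big\},\\
\I_r&:=\big\{ufv:(u,f,v)\in\T_r\big\}\ \subseteq\ B_S(n+c).
\end{aligned}
\]
Note that $\|v\|\le n-r$ for every triple in $\T_r$, and that Fact \ref{fact:standard}(2) gives
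\begin{equation}\label{eq:small}
\beta(2r)\le\beta(n-r)\le\theta^r\beta(n).
\end{equation}

\begin{lem}\label{lem:large}
We have $\#\I_r\ge\dfrac{1}{6C}\Big(\#\big(\Bad\cap B_S(n)\big)-\theta^r\beta(n)\Big)$.
\end{lem}

\begin{proof}
Let $g\in\Bad$ with $2r<\|g\|\le n$. Cutting a geodesic word for $g$ gives $r$ distinct factorizations $g=uv$ with $r<\|u\|\le2r$ and $\|u\|+\|v\|\le n$. Each of them extends to an aligned triple. By \eqref{eq:small},
\[
\#\T_r\ge r\Big(\#\big(\Bad\cap B_S(n)\big)-\theta^r\beta(n)\Big).
\]
Now fix $w\in\I_r$ and $f\in F$. If $w=ufv$ with $(u,f,v)\in\T_r$, then $(u^{-1}o,fo)_o\le K_1$ and
\[
(u^{-1}wo,fo)_o=(fvo,fo)_o=d(o,fo)-(vo,f^{-1}o)_o>K_2.
\]
Applying $(\ast)$ with $h=f$, $y=wo$ and $b=u^{-1}$ leaves at most $2Cr$ possibilities for $u$, and $u$ determines $v$. Since $\#F=3$, each $w$ comes from at most $6Cr$ triples.
\end{proof}

\begin{lem}\label{lem:rare}
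For each $a\in B_S(r)$, we have $\#\{w\in\I_r:aw\in\Bad\}\le15Cr\,\theta^r\beta(n)$.
\end{lem}

\begin{proof}
We count the triples $(u,f,v)\in\T_r$ with $aufv\in\Bad$. For such a triple, the conjugate $g:=fvau$ of $aufv$ also lies in $\Bad$. By Lemma \ref{lem:criterion}, one of the two inequalities in \eqref{eq:criterion} fails for $t=K_2$.

Suppose that the first one fails. Then $(u^{-1}y,fo)_o>K_2$, where the point $y:=(fva)^{-1}o$ does not depend on $u$. Given $f$ and $v$, we use \eqref{eq:aligned} and apply $(\ast)$ with $h=f$ and $b=u^{-1}$. As $\|u\|\le2r$, this leaves at most $2Cr$ possibilities for $u$. So there are at most $3\,\beta(n-r)\cdot2Cr$ triples of this kind.

Suppose that the second one fails. Then $(vy,f^{-1}o)_o=(go,o)_{fo}>K_2$, where the point $y:=auo$ does not depend on $v$. Given $f$ and $u$, we use \eqref{eq:aligned} and apply $(\ast)$ with $h=f^{-1}$ and $b=v$. As $d(o,y)\le3r$, this leaves at most $3Cr$ possibilities for $v$. So there are at most $3\,\beta(2r)\cdot3Cr$ triples of this kind.

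Adding the two bounds and using \eqref{eq:small} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:WPD}]
Put $\Lambda:=\beta(1)$, so that $\beta(m)\le\Lambda^m$ and $\beta(n+c)\le\Lambda^c\beta(n)$. Choose an integer $Q\ge\max\{5,c\}$, independent of $n$, such that
\[
\rho:=\Lambda^5\theta^Q<1.
\]
Let $n\ge3Q$, and consider the scales $r_j:=Q^j$ for $1\le j\le k:=\lfloor\log_Q(n/3)\rfloor$.

Let $i<j$ and $w\in\I_{r_i}$, say $w=ufv$ with $(u,f,v)\in\T_{r_i}$. The element $a:=uf^{-1}u^{-1}$ satisfies
\[
aw=uv\in\Bad\qquad\textrm{and}\qquad\|a\|\le4r_i+c\le5r_{j-1}\le r_j.
\]
Summing Lemma \ref{lem:rare} at the scale $r_j$ over all $a\in B_S(5r_{j-1})$, we obtain for $2\le j\le k$
\[
\#\Big(\I_{r_j}\cap\bigcup_{i<j}\I_{r_i}\Big)\le\Lambda^{5r_{j-1}}\cdot15Cr_j\,\theta^{r_j}\beta(n)=15CQ\,r_{j-1}\,\rho^{r_{j-1}}\beta(n).
\]
All the sets $\I_{r_j}$ lie in $B_S(n+c)$. Hence, by Lemma \ref{lem:large},
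\[
\Lambda^c\beta(n)\ \ge\ \#\bigcup_{j=1}^k\I_{r_j}\ \ge\ \frac{k}{6C}\,\#\big(\Bad\cap B_S(n)\big)-\beta(n)\sum_{m\ge1}\Big(\frac{\theta^m}{6C}+15CQ\,m\rho^m\Big).
\]
The series converges, and its sum does not depend on $n$. Therefore $\#(\Bad\cap B_S(n))\le A'\beta(n)/k$ for a constant $A'$ independent of $n$. Since $k=\lfloor\log_Q(n/3)\rfloor$, this gives the required bound for $n\ge3Q$. Enlarging $A$ takes care of the finitely many remaining $n$.
\end{proof}

\begin{rem}
The count used only two properties of $\Bad$: it is invariant under conjugation, and none of its elements satisfies \eqref{eq:criterion} with $t=K_2$ and $f\in F$. So a generic element is conjugate to some $g$ that satisfies \eqref{eq:criterion}. By \eqref{eq:axis} with $b=id$, the axis of such a $g$ runs along the segment from $o$ to $fo$, in the same direction and up to an error independent of $L$. This is the additional information that Choi combines with \cite[Proposition 8.1]{KMPT22} to show that generic elements of $\Out(F_N)$ are ageometric and triangular \cite[Theorem 1.2]{Cho25}.
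\end{rem}

\end{document}
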